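\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Tph}{T_{\mathrm{ph}}}
\newcommand{\Pph}{P_{\mathrm{ph}}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact relations and optimal bounds for fluctuations in the Tsallis statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fluctuations of the Tsallis entropy and the Tsallis temperature were studied without the Gaussian approximation, for a system which exchanges energy and volume with an environment.
An exact relation, valid at any size, was derived between the fluctuation of the Tsallis temperature at the entropic parameter $q$ and that of the Tsallis entropy at $2-q$.
Optimal upper and lower bounds on the entropy fluctuation were obtained in terms of heat capacities, for a finite environment and for a bath.
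For concave entropies, including those with phase transitions, the relative fluctuation was shown to grow exponentially with the size $N$, at a rate fixed by the free energy at three temperatures.
For smooth extensive systems, both fluctuations were determined with relative error $O(1/N)$, uniformly in $q$.
It was shown that the known formulas are asymptotically correct if and only if $(1-q)^2C_P$ tends to zero, where $C_P$ is the heat capacity at constant pressure.
\end{abstract}

\section{Introduction}

The Tsallis statistics is a one-parameter extension of the Boltzmann-Gibbs statistics \cite{Tsallis}.
Its thermodynamics has two sets of variables.
One consists of the Tsallis entropy $S_q$ and the Tsallis temperature $T$.
The other consists of an additive entropic variable and the physical temperature, which obey the conventional relations \cite{Abe,Toral}.

Fluctuations in this statistics have been approached in several ways.
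Vives and Planes generalized the Einstein formula and mapped it to the conventional one \cite{Vives}.
The energy fluctuation was calculated in the canonical ensemble \cite{Liu,Ishihara2}, and exact moments of the energy and the inverse temperature were obtained for constant heat capacity \cite{Umpierrez}.
Recently, $q$ was related to the variance of the information content and to the heat capacity of a finite reservoir \cite{Suyari}.

The fluctuations of $S_q$ and $T$ themselves were calculated by Ishihara \cite{Ishihara}.
The mean squares of the relative fluctuations were found to be, respectively,
\begin{align}
\sigma_S^2=(1-q)^2C_P,\qquad
\sigma_T^2=\frac{1}{C_V}+2(q-1)+(q-1)^2C_P ,
\label{known}
\end{align}
where $C_V$ and $C_P$ are the heat capacities.
To our knowledge, these are the best available expressions for a general system.
They rest on a Gaussian probability, an infinite bath, and the linearization of $S_q$ and $T$.
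However, $S_q$ and $T$ depend exponentially on an extensive variable.
The linearization therefore becomes worse as the system becomes larger, and a calculation without it is needed at fixed $q\neq1$.

In this paper, we calculate these fluctuations from the full probability.
In section~\ref{sec:rel}, we prepare the thermodynamic relations.
In section~\ref{sec:fluc}, we derive the exact relation \eqref{exactT}, the optimal bounds \eqref{bounds}, and the estimate \eqref{universal}, all of which hold at any size.
We then derive Eqs.~\eqref{uniS} and \eqref{uniT}, which replace Eq.~\eqref{known} and determine its range of validity.
Section~\ref{sec:concl} contains the conclusions.

\section{Thermodynamic relations and the number of states}
\label{sec:rel}

The state of the system is $\xi=(U,V)$, where $U$ is the energy and $V$ is the volume.
Quantities of the environment carry the superscript $(E)$.
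We set $k_B=1$ and $\eps=1-q$.
With the number of states $W(\xi)$, the Tsallis entropy is $S_q=(W^{\eps}-1)/\eps$, and the additive entropic variable is $X=\ln W$.
The physical temperature, the physical pressure, and the Tsallis temperature are given by \cite{Abe,Ishihara}
\begin{align}
\nabla X=\left(\frac{1}{\Tph},\frac{\Pph}{\Tph}\right),\qquad
T=\left(\frac{\partial S_q}{\partial U}\right)_V^{-1}=\Tph W^{-\eps}.
\label{defT}
\end{align}

We call a system \emph{regular} when $X$ is twice continuously differentiable on an open convex set, $\Tph>0$, and $H=-\nabla^2X$ is positive definite.
Let $[\mathbf u,\mathbf v]=\mathbf u^{\mathsf T}H^{-1}\mathbf v$.
From Eq.~\eqref{defT}, we have $H_{UU}=1/(\Tph^2C_V)$ and $\nabla\ln\Tph=\Tph H(1,0)^{\mathsf T}$.
Differentiation of $\nabla X$ along an isobar gives $H\,d\xi/d\ln\Tph=\nabla X$, and $C_P=dX/d\ln\Tph$ on this curve.
Therefore,
\begin{align}
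[\nabla\ln\Tph,\nabla\ln\Tph]=\frac1{C_V},\qquad
[\nabla\ln\Tph,\nabla X]=1,\qquad
[\nabla X,\nabla X]=C_P .
\label{gram}
\end{align}
In particular, $C_V\le C_P$.
The Jacobian of $\nabla X$, evaluated through the variables $(\Tph,V)$, is
\begin{align}
\det H=\frac{1}{\Tph^3C_VV\kappa_T},
\label{det}
\end{align}
where $\kappa_T$ is the isothermal compressibility.

Bounds on the heat capacities can be expressed as convexity properties of $W$.
(The concavity of $S_q$ in the energy was discussed in Ref.~\cite{Wada}.)
For $c>0$, the function $w=W^{1/c}$ satisfies
\begin{align}
\nabla^2w=\frac wc\left(\frac{\nabla X\,\nabla X^{\mathsf T}}{c}-H\right),\qquad
\frac{\partial^2w}{\partial U^2}=\frac{w}{c\Tph^2}\left(\frac1c-\frac1{C_V}\right).
\end{align}
The Schwarz inequality and Eq.~\eqref{gram} give $(\mathbf v\cdot\nabla X)^2\le C_P\,\mathbf v^{\mathsf T}H\mathbf v$.
We obtain
\begin{subequations}
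\begin{align}
C_P\le c\ \text{ in all states}&\quad\Longrightarrow\quad W^{1/c}\text{ is concave in }(U,V),\label{concave}\\
C_V\ge c\ \text{ in all states}&\quad\Longrightarrow\quad W^{1/c}\text{ is convex in }U.\label{convex}
\end{align}
\end{subequations}

We say that the \emph{ground-state condition} holds when, for each $V$, the energy ranges over a half-line $U>U_0(V)$ and $\Tph\to0$ as $U\to U_0(V)$.
If in addition $C_V\ge c>0$, the integration of $dX=C_V\,d\ln\Tph$ at fixed $V$ gives
\begin{align}
W=O(\Tph^{\,c})\qquad (U\to U_0(V)).
\label{ground}
\end{align}

\section{Fluctuations beyond the Gaussian approximation}
\label{sec:fluc}
\subsection{The probability and the relative fluctuations}

We write the number of states of the total system as $W^{(S+E)}=e^{X+Y}$, on an open convex set $\Omega$ of accessible states $\xi$.
For an independent environment, $Y(\xi)=\ln W^{(E)}(\xi_{\mathrm{tot}}-\xi)$.
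For a bath of physical temperature $T_B$ and pressure $P_B$, we have $Y=-(U+P_BV)/T_B$ up to a constant, which we drop.

As in Refs.~\cite{Vives,Ishihara}, the probability is proportional to $W^{(S+E)}$.
Beyond the Gaussian order the integration variables matter, and we use the conserved additive variables, $d\xi=dU\,dV$.
We introduce
\begin{align}
Z(a)=\int_\Omega e^{aX+Y}d\xi,\qquad
\av{f}_a=\frac1{Z(a)}\int_\Omega f\,e^{aX+Y}d\xi .
\end{align}
The physical average is $\av f=\av f_1$, and $Z(1)<\infty$ is assumed throughout.

The mean squares of the relative fluctuations are defined by
\begin{align}
R_S(q)=\frac{\eps^2\av{(S_q-\av{S_q})^2}}{(1+\eps\av{S_q})^2},\qquad
R_T(q)=\frac{\av{(T-\av T)^2}}{\av T^2}.
\end{align}
The quantity $R_S$ refers to $1+\eps S_q=W^\eps$, and it reduces to the relative fluctuation of $S_q$ when $\eps\av{S_q}\gg1$.
The results of Ref.~\cite{Ishihara} read $R_S\sim\sigma_S^2$ and $R_T\sim\sigma_T^2$.
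From Eq.~\eqref{defT}, we have
\begin{subequations}
\begin{align}
1+R_S(q)&=\frac{Z(1)Z(3-2q)}{Z(2-q)^2},\label{RS}\\
1+R_T(q)&=\big[1+R_S(2-q)\big]\frac{\av{\Tph^2}_{2q-1}}{\av{\Tph}_q^2}.\label{RT}
\end{align}
\end{subequations}

\subsection{Exact relations between the fluctuations}

In this subsection, the environment is a bath, and the system is regular and satisfies the ground-state condition.
We use integration by parts, as in the conjugate variables theorem \cite{Davis,Umpierrez}.
We have
\begin{align}
\frac{\partial}{\partial U}\left(\Tph^ke^{aX+Y}\right)
=\left[\left(a+\frac{k}{C_V}\right)\Tph^{k-1}-\frac{\Tph^k}{T_B}\right]e^{aX+Y}.
\end{align}
For $a>0$ and $k=1,2$, this leads to
\begin{align}
\int_\Omega\Tph^ke^{aX+Y}d\xi=T_B\int_\Omega\left(a+\frac k{C_V}\right)\Tph^{k-1}e^{aX+Y}d\xi ,
\label{rec}
\end{align}
where both sides may be infinite.
Indeed, the boundary term at $U_0(V)$ vanishes, because $\Tph\to0$ and $X$ increases with $U$.
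The upper boundary term is positive, so the left-hand side does not exceed the right-hand side.
If the left-hand side is finite, the upper boundary term tends to zero along a sequence $U\to\infty$ for almost every $V$.
Equality then follows by monotone convergence.

Let $q>1/2$ and $\av{T^2}<\infty$.
Then Eq.~\eqref{rec} shows that all the integrals in Eq.~\eqref{RT} are finite.
We define three averages of $1/C_V$:
\begin{align}
\gamma_1=\av{1/C_V}_q,\qquad \gamma_2=\av{1/C_V}_{2q-1},\qquad
\gamma_3=\frac{\av{\Tph/C_V}_{2q-1}}{\av{\Tph}_{2q-1}} .
\end{align}
Equation~\eqref{rec} gives $\av{\Tph}_q=T_B(q+\gamma_1)$ and $\av{\Tph^2}_{2q-1}=T_B^2(2q-1+\gamma_2)(2q-1+2\gamma_3)$.
As a result, we obtain the exact relation
\begin{align}
\boxed{\,1+R_T(q)=\frac{(2q-1+\gamma_2)(2q-1+2\gamma_3)}{(q+\gamma_1)^2}\,\big[1+R_S(2-q)\big].}
\label{exactT}
\end{align}
When $C_V$ is constant, every $\gamma_i$ equals $1/C_V$, whatever the equation of state is.
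To first order in $q-1$ and $1/C_V$, the prefactor is then $1+1/C_V+2(q-1)$.
This is the origin of the first two terms of $\sigma_T^2$.

The Lagrange multiplier $1/T$ is treated in the same way.
Suppose that $C_V\ge c>0$, $3-2q>1/c$, and $Z(3-2q)<\infty$.
By Eq.~\eqref{ground}, the derivation of Eq.~\eqref{rec} also applies to $k=0$ with $a>0$, and to $k=-1$ with $a>1/c$.
It gives $\av{\Tph^{-1}}_a=1/(aT_B)$ and $\av{(a-1/C_V)\Tph^{-2}}_a=1/(aT_B^2)$.
With $\gamma_4=\av{T^{-2}/C_V}/\av{T^{-2}}$, we have
\begin{align}
\frac{\av{T^{-2}}}{\av{T^{-1}}^2}=\frac{(2-q)^2}{(3-2q)(3-2q-\gamma_4)}\,\big[1+R_S(q)\big].
\label{exactB}
\end{align}
The temperature fluctuations are thus reduced to $R_S$, which we study next.

\subsection{Optimal bounds with heat capacities}
\label{sec:bounds}

In this subsection, the system and the environment are independent and regular, and both satisfy the ground-state condition.
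We assume that, in all states,
\begin{align}
0<c_-\le C_V\le C_P\le c_+,\qquad 0<b_-\le C_V^{(E)}\le C_P^{(E)}\le b_+ .
\label{class}
\end{align}
The bath is also allowed, and is represented by $b_\pm=\infty$.
For $q<3/2$, we define
\begin{align}
m_n(p)=\frac{\Gamma(p+1)}{\Gamma(p+n+1)},\quad m_\infty(p)=\Gamma(p+1),\quad
\Lambda_q(c,n)=\frac{m_n(c)\,m_n((3-2q)c)}{m_n((2-q)c)^2}.
\end{align}

We first recall a moment inequality.
Let $F\ge0$ be a non-increasing function on $(0,\infty)$, and let $M(p)=p\int_0^\infty t^{p-1}F(t)dt$.
Suppose that $M$ is positive and finite at three equally spaced points $0<p_0<p_1<p_2$.
If $F^{1/n}$ is concave where $F>0$, then
\begin{align}
\frac{M(p_0)M(p_2)}{M(p_1)^2}\le\frac{m_n(p_0)m_n(p_2)}{m_n(p_1)^2}.
\label{moment}
\end{align}
The inequality is reversed if $F^{1/n}$ is convex on $(0,\infty)$.
For $n=\infty$, $F^{1/n}$ is read as $\ln F$.
Inequalities of this type are due to Barlow, Marshall, and Proschan \cite{Barlow} and to Borell \cite{Borell73}.
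We give the standard sign-change proof, because both directions are needed.

Let $F_*(t)=\alpha(1-t/\tau)_+^n$, or $F_*(t)=\alpha e^{-t/\tau}$ for $n=\infty$.
Its moments are proportional to $\alpha\tau^pm_n(p)$, so it gives equality in Eq.~\eqref{moment}.
We choose $\alpha$ and $\tau$ so that the moments of $F_*$ and $F$ agree at $p_0$ and $p_1$.
Put $h=F-F_*$ in the concave case and $h=F_*-F$ in the convex case, and put $u(t)=t^{p_1-p_0}$.
Then $h$ and $uh$ have zero integrals with the weight $t^{p_0-1}$.
The set $\{h>0\}$ is an interval, since it is the set where a concave function exceeds a convex function.
If it is empty, $h=0$ almost everywhere.
Otherwise, let $t_1\le t_2$ be its ends.
If $t_2=\infty$, the function $(u-u(t_1))h\ge0$ has zero weighted integral, and again $h=0$ almost everywhere.
If $t_2<\infty$, we have $(u-u(t_1))(u-u(t_2))h\le0$.
In all cases $\int_0^\infty t^{p_2-1}h\,dt\le0$, which proves both statements.

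We now derive the upper bound on $R_S$.
Let $d\mu=e^Yd\xi$, $w=W^{1/c_+}$, and $F(t)=\mu(w>t)$.
Then $Z(a)=M(ac_+)$ for $a>0$, and $F(t)\le Z(1)t^{-c_+}$.
By Eq.~\eqref{concave}, both $w$ and $e^{Y/b_+}$ are concave.
We use the Borell-Brascamp-Lieb theorem \cite{Borell75,BL}:
if the density of $\mu$ on a convex set in the plane is the $b$-th power of a positive concave function, then
\begin{align}
\mu(\lambda\Omega_1+(1-\lambda)\Omega_2)^{1/(b+2)}\ge\lambda\,\mu(\Omega_1)^{1/(b+2)}+(1-\lambda)\,\mu(\Omega_2)^{1/(b+2)}
\end{align}
for non-empty open subsets $\Omega_1,\Omega_2$ and $0<\lambda<1$.
For a log-concave density, the same inequality holds for $\ln\mu$.
The set $\{w>\lambda s+(1-\lambda)t\}$ contains $\lambda\{w>s\}+(1-\lambda)\{w>t\}$.
Hence $F^{1/(b_++2)}$ is concave where $F>0$.
In particular, $F$ is log-concave and tends to zero, so it is bounded by a decaying exponential, and $Z(a)$ is finite for all $a\ge0$.
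Equations~\eqref{RS} and \eqref{moment} give $1+R_S\le\Lambda_q(c_+,b_++2)$.

For the lower bound, we fix $V$ and take $w=W^{1/c_-}$.
By Eqs.~\eqref{convex} and \eqref{ground}, $w$ is convex in $U$ and increases from $0$ to $\infty$.
Its inverse function $U(t)$ is concave.
We consider
\begin{align}
F_V(t)=\int_{U>U(t)}e^YdU .
\end{align}
For the bath, $\ln F_V=-U(t)/T_B+\mathrm{const}$ is convex.
For a finite environment, put $b=b_-$ and $\omega=(W^{(E)})^{1/b}$, regarded as a function of the energy of the environment.
It is convex and increasing, and it vanishes at the ground state.
Let $\widehat W$ be the integral of $\omega^b$ from the ground state, extended by zero to lower energies.
Since $\omega'$ is non-decreasing, we have $\omega^{b+1}=(b+1)\int\omega^b\omega'\le(b+1)\omega'\widehat W$.
Therefore,
\begin{align}
\big(\widehat W^{1/(b+1)}\big)''=\frac{b\,\omega^{b-1}}{(b+1)^2}\,\widehat W^{1/(b+1)-2}\left[(b+1)\omega'\widehat W-\omega^{b+1}\right]\ge0 .
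\end{align}
Thus $\widehat W^{1/(b+1)}$ is convex and non-decreasing on the real line.
Because $F_V(t)=\widehat W(U_{\mathrm{tot}}-U(t))$, the function $F_V^{1/(b+1)}$ is convex.
The reversed form of Eq.~\eqref{moment} applies to $Z_V(a)=\int e^{aX+Y}dU$ for almost every $V$:
\begin{align}
\sqrt{\Lambda_q(c_-,b_-+1)}\;Z_V(2-q)\le\sqrt{Z_V(1)Z_V(3-2q)} .
\end{align}
We integrate over $V$ and use the Schwarz inequality.
As a result, for every $q<3/2$ and at every size, we obtain
\begin{align}
\boxed{\,\Lambda_q(c_-,b_-+1)\le1+R_S(q)\le\Lambda_q(c_+,b_++2).}
\label{bounds}
\end{align}

Neither bound can be improved in the class \eqref{class} when $c_-<c_+$ and, for a finite environment, $b_-<b_+$.
To see this, take $W=U^cV^\delta$, for which $C_V=c$ and $C_P=c+\delta$.
In a bath with $P_B>0$, direct integration gives
\begin{align}
1+R_S(q)=\Lambda_q(c,\infty)\,\Lambda_q(\delta,\infty).
\label{ideal}
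\end{align}
The two bounds are approached as $\delta\to0$, with $c=c_-$ and $c=c_+-\delta$, respectively.
For a finite environment, we combine these two systems with
\begin{align}
W^{(E)}=(1-U)^{b_-}(1-V)^\delta\quad\text{and}\quad W^{(E)}=(1-U-V)^{b_+-\delta}(1-V)^\delta ,
\end{align}
respectively.
The pairs $(C_V^{(E)},C_P^{(E)})$ are $(b_-,b_-+\delta)$ and $(b_+-\delta,b_+)$.
As $\delta\to0$, $Z(a)$ tends to a constant multiple of $m_{b_-+1}(ac_-)$ and of $m_{b_++2}(ac_+)$, so both bounds are again approached.

The proof of the upper bound did not use $c_-$, $b_-$, or the ground-state condition.
With $b_+=\infty$, it used only the concavity of $Y$.
Therefore, $1+R_S\le\Lambda_q(c_+,\infty)$ also holds for a correlated environment, provided that $\ln(W^{(S+E)}/W)$ is concave.
For a bath and $q>1/2$, Eqs.~\eqref{rec} and \eqref{class} ensure $\av{T^2}<\infty$.
Equations~\eqref{exactT} and \eqref{bounds}, with $1/c_+\le\gamma_i\le1/c_-$, then bound $R_T$ from both sides.

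The same functions show where the fluctuation ceases to exist.
For $w=W^{1/c_+}$, the concavity and monotonicity of $\ln F$ give $\mu(w\le t)=O(t)$ as $t\to0$.
Hence $Z(a)<\infty$ for $ac_+>-1$.
On the other hand, $W^{1/c_-}=O(U-U_0(V))$ by convexity, and hence $Z(a)=\infty$ for $ac_-\le-1$.
Setting $a=3-2q$, we have
\begin{align}
\av{S_q^2}<\infty\quad\text{for } q<\frac32+\frac1{2c_+},\qquad
\av{S_q^2}=\infty\quad\text{for } q\ge\frac32+\frac1{2c_-}.
\end{align}

\subsection{Fluctuation of the Tsallis entropy and the free energy}

Heat capacities may diverge at a phase transition.
In this subsection, we assume only that $X$ and $Y$ are concave, and that $Z(a)$ is finite on an open interval of positive numbers which contains $1$ and $3-2q$.
Neither differentiability nor independence is required.
We define
\begin{align}
\Phi(a)=\sup_\Omega(aX+Y),\qquad D(q)=\Phi(1)-2\Phi(2-q)+\Phi(3-2q).
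\end{align}
The function $\Phi$ is convex, and hence $D\ge0$.

We use a standard contraction argument.
For a concave function $g$, a point $\xi_0\in\Omega$, and $0<\lambda<1$, the substitution $\xi\mapsto\lambda\xi+(1-\lambda)\xi_0$ gives $\int_\Omega e^g\ge\lambda^2e^{(1-\lambda)g(\xi_0)}\int_\Omega e^{\lambda g}$.
We take $g=aX+Y$ and the supremum over $\xi_0$.
It follows that $\Phi(a)$ is finite, and that $f_a=aX+Y-\Phi(a)\le0$ satisfies
\begin{align}
A(a)\equiv\int_\Omega e^{f_a}d\xi\ge\lambda^2\int_\Omega e^{\lambda f_a}d\xi\qquad(0<\lambda\le1).
\label{contract}
\end{align}
With $a_j=1+j\eps$, Eq.~\eqref{RS} becomes $1+R_S=e^DA(a_0)A(a_2)/A(a_1)^2$.

Since $f_{a_0}+f_{a_2}=2f_{a_1}-D$, Eq.~\eqref{contract} and the Schwarz inequality give
\begin{align}
A(a_0)A(a_2)\ge\lambda^4e^{-\lambda D}\left(\int_\Omega e^{\lambda f_{a_1}}d\xi\right)^2\ge\lambda^4e^{-\lambda D}A(a_1)^2 .
\end{align}
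Here we choose $\lambda=4/(4+D)$.

For the opposite direction, choose $0<\theta\le1$ such that $a_j'=a_j+\theta(a_j-a_1)$ lies in the above interval for $j=0,2$.
Let
\begin{align}
D_j=\Phi(a_j')+\theta\Phi(a_1)-(1+\theta)\Phi(a_j)\ge0 .
\end{align}
We have $\theta f_{a_1}=(1+\theta)f_{a_j}-f_{a_j'}-D_j\ge2f_{a_j}-D_j$.
With $\lambda=\theta/(2+D_j)$, this implies $\lambda f_{a_1}\ge f_{a_j}-1$.
Equation~\eqref{contract} then gives $A(a_1)\ge\lambda^2e^{-1}A(a_j)$.
Combining the two directions, we obtain
\begin{align}
\boxed{\,-4-4\ln\left(1+\frac D4\right)\le\ln\big[1+R_S(q)\big]-D(q)\le2+2\ln\frac{(2+D_0)(2+D_2)}{\theta^2}.}
\label{universal}
\end{align}
When $\Phi$ is proportional to the size $N$, we therefore have $\ln(1+R_S)=D+O(\ln N)$.
The fluctuation grows exponentially with $N$ whenever $D>0$.

For a bath, $\Phi(a)=-G(aT_B,P_B)/T_B$, where $G(\Tph,\Pph)=\inf_\xi(U+\Pph V-\Tph X)$ is the Gibbs free energy.
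The derivative $\Phi'(a)$ is the value of $X$ at the temperature $aT_B$ and the pressure $P_B$.
Therefore,
\begin{align}
D(q)&=\frac{2G((2-q)T_B,P_B)-G(T_B,P_B)-G((3-2q)T_B,P_B)}{T_B}\nonumber\\
&=\int\big(|\eps|-|a-1-\eps|\big)_+\,dX(aT_B,P_B).
\label{D}
\end{align}
In a regular region, $dX=C_P(aT_B,P_B)\,da/a$.
A first-order transition between $T_B$ and $(3-2q)T_B$ contributes its entropy jump.
Such a transition changes the growth rate of the fluctuation, even when the bath is far from the transition.

\subsection{Fluctuations of the Tsallis quantities in a large system}

In this subsection, the environment is a bath, and $X(\xi)=Nx(\xi/N)$ up to a constant, where $x$ is regular and infinitely differentiable.
Let $\mathcal I\subset(0,\infty)$ be a compact interval around $1$ such that the state $(aT_B,P_B)$ exists for every $a\in\mathcal I$.
For $R_S$, we take $3-2q\in\mathcal I$.
For $R_T$, we take $2q-1\in\mathcal I$ and make two further assumptions:
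$C_P>C_V$ at equilibrium, and $\av{\Tph^2}_a$ is finite at the ends of $\mathcal I$ for one value of $N$.
Heat capacities without arguments refer to the equilibrium state $a=1$.
All the error terms below are uniform in $a$ and $q$.

The exponent $aX+Y$ has a nondegenerate maximum at the state $\xi_a$ with $(\Tph,\Pph)=(aT_B,P_B)$.
By concavity, $(aX+Y)/N$ decreases at least linearly in $|\xi-\xi_a|/N$ outside a small ball, uniformly for $a\in\mathcal I$.
The exterior of this ball gives an exponentially small contribution.
This remains true with the factor $\Tph$ or $\Tph^2$, by the assumed integrability and the H\"older inequality.
Laplace's method \cite{Wong} and Eq.~\eqref{det} give
\begin{subequations}
\begin{align}
&Z(a)=2\pi\sqrt{T_B^3J(a)}\;e^{\Phi(a)+r(a)},\qquad J(a)=a\,C_VV\kappa_T\big|_{\xi_a},\qquad r(a)=O(N^{-1}),\label{L1}\\
&\av h_a=h(\xi_a)+\ell_h(a)/N+O(N^{-2}),\label{L2}\\
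&\Var_a(h)\equiv\av{h^2}_a-\av h_a^2=a^{-1}[\nabla h,\nabla h]\big|_{\xi_a}+O(N^{-2}).\label{L3}
\end{align}
\end{subequations}
Here $h$ is a smooth function of $\xi/N$, and $\ell_h$ is smooth and independent of $N$.
We use Eq.~\eqref{L2} for $\Tph$ and $\Tph^2$, and Eq.~\eqref{L3} for $x$ and $\Tph$.

The estimate $r=O(1/N)$ alone is insufficient near $q=1$, where $R_S$ is small.
However, Eqs.~\eqref{gram} and \eqref{L3} give $(\ln Z)''=N^2\Var_a(x)=\Phi''+O(1)$.
Hence $r''=O(1)$, and the second difference of $r$ with step $\eps$ is $O(\min(\eps^2,1/N))$.
We define
\begin{align}
K(q)=\frac{\sqrt{J(1)J(3-2q)}}{J(2-q)}\;e^{D(q)} .
\end{align}
Then $L_S\equiv\ln(1+R_S)$ satisfies
\begin{align}
L_S=\ln K(q)+O(\min(\eps^2,1/N)).
\label{LS}
\end{align}
By Eq.~\eqref{D}, $L_S$ lies between two positive multiples of $N\eps^2$ for large $N$.
An error $\eta$ in $L$ changes $e^L-1$ by a relative amount of at most $|e^\eta-1|(1+1/L)$.
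Therefore, we obtain
\begin{align}
\boxed{\,R_S(q)=\big[K(q)-1\big]\big[1+O(1/N)\big].}
\label{uniS}
\end{align}

We turn to the Tsallis temperature.
By Eq.~\eqref{L2}, the last factor of Eq.~\eqref{RT} is
\begin{align}
\frac{\av{\Tph^2}_{2q-1}}{\av{\Tph}_q^2}=\left(\frac{2q-1}q\right)^2\left[1+\frac{\ell(q)}N+O(N^{-2})\right],
\end{align}
where $\ell$ is smooth.
Equations~\eqref{gram} and \eqref{L3} give $\ell(1)/N=1/C_V$.
With Eq.~\eqref{LS}, the quantity $L_T\equiv\ln(1+R_T)$ satisfies
\begin{align}
L_T=\ln\left[\left(\frac{2q-1}q\right)^2\left(1+\frac1{C_V}\right)K(2-q)\right]+O\big(\min(\eps^2+N^{-2},1/N)\big).
\label{LT}
\end{align}
Because $C_P>C_V$, the quadratic expression $\sigma_T^2$ lies between two positive multiples of $N\eps^2+1/N$.
Equation~\eqref{D} gives $D=\eps^2C_P+O(N|\eps|^3)$.
Expanding Eqs.~\eqref{LS} and \eqref{LT}, we have
\begin{align}
L_S=\sigma_S^2\big[1+O(|\eps|+1/N)\big],\qquad L_T=\sigma_T^2\big[1+O(|\eps|+1/N)\big].
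\label{cross}
\end{align}
Thus, for large $N$, $L_T$ exceeds a positive multiple of $N\eps^2+1/N$.
This follows from Eq.~\eqref{cross} when $|\eps|$ is below a small constant, and otherwise from the fact that $D(2-q)$ is of order $N$.
Converting the error of $L_T$ as before, we obtain
\begin{align}
\boxed{\,R_T(q)=\left[\left(\frac{2q-1}q\right)^2\left(1+\frac1{C_V}\right)K(2-q)-1\right]\big[1+O(1/N)\big].}
\label{uniT}
\end{align}

We can now determine when Eq.~\eqref{known} is valid.
Let $N\to\infty$, where $q\ne1$ may depend on $N$.
If $(1-q)^2C_P\to s<\infty$, Eq.~\eqref{cross} gives
\begin{align}
\frac{R_S}{\sigma_S^2}\to\frac{e^s-1}s,\qquad\frac{R_T}{\sigma_T^2}\to\frac{e^s-1}s,
\end{align}
where the limit is one for $s=0$.
If $(1-q)^2C_P\to\infty$, both ratios diverge by the lower bounds on $L_S$ and $L_T$.
By passing to subsequences, we conclude that each formula in Eq.~\eqref{known} is asymptotically correct if and only if $(1-q)^2C_P\to0$.

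In Ref.~\cite{Ishihara}, deviations are measured from the equilibrium value instead of the mean.
The criterion is the same for that convention.
Let $f$ be $W^\eps$ or $T$, let $f_{\mathrm{eq}}$ be its equilibrium value, and put $\rho=\av f/f_{\mathrm{eq}}$.
With the corresponding $R$ and $\sigma^2$, we have $\av{(f/f_{\mathrm{eq}}-1)^2}=\rho^2R+(\rho-1)^2$.
Since $r$ and $r''$ are bounded, so is $r'$.
Equations~\eqref{L1} and \eqref{L2} then give
\begin{align}
\ln\rho=\Phi(1\pm\eps)-\Phi(1)\mp\eps\Phi'(1)+O(|\eps|),
\end{align}
with the lower signs and an additional $O(1/N)$ for $T$.
The combination of $\Phi$ is positive and of order $N\eps^2$.
If $N\eps^2\to0$, then $\rho\to1$ and $(\rho-1)^2=o(\sigma^2)$.
If $N\eps^2$ stays away from zero, then $\rho\ge1$ for large $N$, and the discrepancy only increases.

As an example, we take the ideal gas, $W\propto U^{3N/2}V^N$.
Its fluctuations are given exactly by Eq.~\eqref{ideal} with $(c,\delta)=(3N/2,N)$, and by Eq.~\eqref{exactT} with $\gamma_i=2/(3N)$.
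Since $C_P=5N/2$ and $J(a)\propto a^2$, we have
\begin{align}
K(q)=\frac{3-2q}{(2-q)^2}\left[\frac{(3-2q)^{3-2q}}{(2-q)^{2(2-q)}}\right]^{5N/2},
\end{align}
in agreement with Stirling's formula applied to Eq.~\eqref{ideal}.
For $N=1000$ and $q=0.9$, this expression gives $R_S\approx e^{22.75}\approx8\times10^9$, whereas $\sigma_S^2=25$.

\section{Conclusions}
\label{sec:concl}

We calculated the fluctuations of the Tsallis quantities without linearization.
In a bath, the fluctuation of the Tsallis temperature at $q$ is related exactly to that of the Tsallis entropy at $2-q$.
The entropy fluctuation lies between two ratios of gamma functions, which are optimal for given bounds on the heat capacities of the system and the environment.
At fixed $q\neq1$, it grows exponentially with the size.
The rate depends on the whole isobar between $T_B$ and $(3-2q)T_B$, so the equilibrium heat capacities alone cannot determine it.

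These results can be compared with earlier work.
The probability is that of Refs.~\cite{Vives,Ishihara}, and the statement that the physical quantities fluctuate as in the conventional statistics is unchanged.
The formulas \eqref{known} of Ref.~\cite{Ishihara} are recovered for $|1-q|\ll C_P^{-1/2}$, and only there.
Equations~\eqref{uniS} and \eqref{uniT} cover this region, the crossover, and fixed $q$ with a single error estimate.
For $q=1$ and constant $C_V$, Eq.~\eqref{exactB} gives the relative variance $1/(C_V-1)$ of the inverse temperature, in agreement with Ref.~\cite{Umpierrez}.

Two of the ideas used here have precedents.
Baez expressed the R\'enyi entropy of a Gibbs state through free energies at two temperatures \cite{Baez}, and Eq.~\eqref{D} uses a similar rescaling of the temperature.
Fradelizi, Li, and Madiman used Borell's inequality to bound the fluctuation of the logarithm of a probability density \cite{FLM}.
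The upper bound in section~\ref{sec:bounds} applies this method to the entropy of a subsystem, through the relation \eqref{concave} between $C_P$ and concavity.

The results have the following limitations.
The concavity of $X$ and $Y$ is essential, so systems with negative heat capacity are not covered.
The lower bound in Eq.~\eqref{bounds} requires $C_V$ to stay away from zero, as in classical systems, while the upper bound and Eq.~\eqref{universal} do not.
The results for the Tsallis temperature were derived for a bath, and the bounds on $R_T$ are not claimed to be optimal.
Within these conditions, the results give the fluctuations of the Tsallis quantities for small and large systems, including values of $q$ which are not close to one.

\end{document}
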